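\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{\bf $q$-Analogs of Steiner Systems\\ over Finite Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $R$ be a finite commutative local ring with residue field $\F_q$.
A Steiner structure $\dS_R[t,k,n]$ is a set of free submodules of rank $k$
in $R^n$ which covers every free submodule of rank $t$ exactly once.
For $R=\F_q$ these are the $q$-analogs of Steiner systems. Apart from
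$\dS_2[2,3,13]$, nontrivial examples are known only in large dimension.
We show that the existence problem has a complete answer once nilpotent
scalars are admitted. For every $q$ and all $2\le t<k<n$, a structure
$\dS_R[t,k,n]$ exists over some such ring if and only if the usual divisibility
conditions hold, and then the ring can be chosen so that the whole Grassmannian
is partitioned into Steiner structures. No assumption on the size of $n$ is made.
In particular, the Fano plane has an analog $\dS_R[2,3,7]$. It exists over every
$R$ whose maximal ideal needs more than $3(q^2+q+1)$ generators, and hence over
almost all $R$. Its existence over a finite field remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In this paper a \emph{ring} is a finite commutative local ring $R$, with maximal
ideal $\fm$ and residue field $R/\fm=\F_q$. A \emph{$k$-space} of $R^n$ is a
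submodule isomorphic to $R^k$, and the $k$-spaces form the Grassmannian
$\cG_R(n,k)$. Subspaces serve as codewords in network coding~\cite{KoKs}, and
submodules play a similar role when the network operates over a ring~\cite{FNKS}.

A \emph{Steiner structure} $\dS_R[t,k,n]$ is a subset of $\cG_R(n,k)$, whose
members are called blocks, such that every $t$-space lies in exactly one block.
For $R=\F_q$ we write $\dS_q[t,k,n]$. The case $t=1$ is that of spreads, which
have also been studied over chain rings~\cite{HoLa}. We assume throughout that
$2\le t<k<n$. The parameters are \emph{admissible} if the Gaussian coefficients
in base $q$ satisfy
$$
\gs{k-i}{t-i}~\text{ divides }~\gs{n-i}{t-i}\qquad\text{for } 0\le i\le t .
$$
Etzion and Vardy~\cite{EtVa} found an $\dS_2[2,3,13]$ by computer; see
also~\cite{BEOVW,BrWa}. Keevash, Sah, and Sawhney~\cite{KSS} proved that
admissibility is sufficient over $\F_q$ when $n$ is large in terms of $q$, $t$,
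and $k$. A recent preprint~\cite{STS} gives constructions of $\dS_q[2,3,n]$ in
large dimension, and Hawtin~\cite{Haw} treated infinite dimension. These results
do not reach the smallest admissible parameters. The best known case is
$\dS_q[2,3,7]$, the $q$-analog of the Fano plane, which is undecided for
every~$q$ (see~\cite{Kur}). To our knowledge no structure with these parameters
was known over any finite ring.

Our main result is that \emph{all} admissible parameters are realized over the
rings
$$
R_N=\F_q[x_1,\ldots,x_N]/(x_1,\ldots,x_N)^N
$$
with $N$ large. Admissibility is necessary over every ring, so this determines
the parameters of Steiner structures over rings, with no exceptions. The rank
$n$ stays fixed and only the scalars are enlarged. We do not obtain new Steiner
structures over fields.

The starting point is the block spreading of Wilson~\cite{Wil75} and
Blanchard~\cite{Bla}, in which linear forms on a large auxiliary vector space
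separate the blocks of a design whose index is a prime power. Over a ring a new
obstacle appears. The forms which separate the blocks through a $t$-space must
vanish on all these blocks, and therefore only a few blocks can be treated
together. We show that four blocks can always be treated together, and that
repeated operations on four blocks are enough.

The paper is arranged as follows. Section~\ref{sec:lifts} describes two ways to
lift blocks to a larger ring. Section~\ref{sec:Steiner} proves the general
existence theorem. Section~\ref{sec:Fano} constructs $\dS_R[2,3,7]$ and
$\dS_R[3,4,8]$ over much smaller rings. Section~\ref{sec:more} discusses the
limits of the method. Section~\ref{sec:related} partitions the Grassmannian into
Steiner structures, and Section~\ref{sec:conclude} lists open problems.

\section{Lifts in the Grassmannian}
\label{sec:lifts}

We use the following standard facts. Vectors of $R^n$ form a basis of a free
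submodule exactly when their reductions modulo $\fm$ are linearly independent.
Thus a $k$-space $B$ has a $k$-dimensional reduction $\bar B\subseteq\F_q^n$.
If a $t$-space $T$ lies in $B$, then it is a direct summand of $B$ and $B/T$ is
free. There are $|\fm|^{k(n-k)}\gs{n}{k}$ spaces in $\cG_R(n,k)$, and $|\fm|$ is
a power of $q$.

\begin{lemma}
\label{lem:necessary}
If an $\dS_R[t,k,n]$ exists, then its parameters are admissible.
\end{lemma}
\begin{proof}
Count the $t$-spaces which contain a given $i$-space. It follows that this
$i$-space lies in $|\fm|^{(t-i)(n-k)}\gs{n-i}{t-i}/\gs{k-i}{t-i}$ blocks.
Gaussian coefficients are prime to $q$.
\end{proof}

\begin{lemma}
\label{lem:arith}
Admissible parameters satisfy $n>t+4(k-t)$ and $n\ge 2k$.
\end{lemma}
\begin{proof}
Let $s=k-t$ and $v=n-t$. Admissibility says that
$\prod_{a=1}^{d-s}(q^{v+a}-1)/(q^{s+a}-1)$ is an integer for $s<d\le k$. For
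$d=s+1$ this gives $v+1=c(s+1)$ with $c\ge2$. By Zsigmondy's theorem, if $d\ge3$
and $(q,d)\ne(2,6)$, then $q$ has order $d$ modulo some prime. For such $d$ it
follows that
\begin{equation}
\label{eq:div}
d\mid v+a\quad\text{for some } 1\le a\le d-s .
\end{equation}
This also holds when $q=2$ and $d=s+2=6$, because $9$ then divides one of the
coprime numbers $2^{v+1}-1$ and $2^{v+2}-1$. Taking $d=s+2$ we get
$c\equiv0,1\pmod{s+2}$. Hence $c\ge s+2$ and $v\ge s^2+3s+1>4s$, which is the
first claim.

We have $v\ge5$, and $v\ne6$ since $v+1$ is composite. If $v\le k$,
then~\eqref{eq:div} with $d=v$ is a contradiction, so $v>k$. If $k\ne6$,
then~\eqref{eq:div} with $d=k$ gives $n\ge v+a\ge2k$. If $k=6$, then
$v\ge\max\{7,4s+1\}\ge6+s$, and again $n\ge 2k$.
\end{proof}

From now on the parameters are admissible. Let $R'\to R$ be a surjection of
rings. A \emph{lift} of a space of $R^n$ is a space of $(R')^n$ which maps onto
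it. A \emph{sheet} over a $k$-space $B$ is a set of lifts of $B$ which covers
every lift of every $t$-space of $B$ exactly once. The first way to lift uses
the rank-metric codes of Delsarte~\cite{Del} and Gabidulin~\cite{Gab}.

\begin{lemma}
\label{lem:sheets}
Let $I$ be the kernel of $R'\to R$. The lifts of a $k$-space $B$ can be
partitioned into $|I|^{(k-t)(n-k)}$ sheets, each of size $|I|^{t(n-k)}$.
\end{lemma}
\begin{proof}
If each member of a sheet is replaced by a sheet over it, the result is a sheet.
By induction we may therefore assume that $I$ is a minimal ideal, so that
$I\cong\F_q$. Fix a lift $B'$ of $B$ and a complement $B''$ of $B'$. The lifts
of $B$ are the graphs of the maps
$$
f\in\Hom_{R'}(B',IB'')\cong\Hom_{\F_q}(\bar B,\F_q^{n-k}).
$$
A lift of a $t$-space $T\subset B$ is the graph of a map from a $t$-space of
$B'$ to $IB''$, and this map is an element $g$ of
$\Hom_{\F_q}(\bar T,\F_q^{n-k})$. The lift lies in the graph of $f$ exactly when
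$f|_{\bar T}=g$.

Identify $\F_q^{n-k}$ with $\F_{q^{n-k}}$ and embed $\bar B$ in this field,
which is possible as $n\ge2k$. A nonzero map $x\mapsto\sum_{i<t}a_ix^{q^i}$ has
a kernel of dimension less than $t$. Hence the space of these maps restricts
bijectively onto $\Hom_{\F_q}(\bar T,\F_q^{n-k})$ for every $\bar T$. Its cosets
are the required sheets.
\end{proof}

\begin{cor}
\label{cor:up}
If $R$ is a quotient of $R'$ and an $\dS_R[t,k,n]$ exists, then an
$\dS_{R'}[t,k,n]$ exists.
\end{cor}

For the second way to lift, let the ring $R$ be an $\F_q$-algebra, let $V=R^n$,
and let $W$ be a finite vector space over $\F_q$. Tensor products are taken over
$\F_q$. Let
$$
R[W]=R\oplus(R\otimes W),
$$
where the product of two elements of $R\otimes W$ is zero. Then
$R[W]^n=V\oplus(V\otimes W)$. The lifts of a space $B$ of $V$ correspond
bijectively to the maps $f\in\Hom_R(B,V/B)\otimes W$, by
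$$
(B,f)=\{\,b+v~:~b\in B,~v\in V\otimes W,~v\bmod (B\otimes W)=f(b)\,\}.
$$
Indeed, a lift with basis $\{b_i+v_i\}$ is obtained from $f(b_i)=v_i$. Directly
from this description,
\begin{equation}
\label{eq:incidence}
(T,g)\subset(B,f)\quad\Longleftrightarrow\quad
T\subset B~\text{ and }~f|_T=g\bmod B .
\end{equation}

Let $\cA$ be a finite family of $k$-spaces of $V$, called blocks, in which
repetitions are allowed. Suppose that for each $t$-space $T$ the blocks which
contain $T$ are partitioned into \emph{classes at $T$}. For a class $\Gamma$,
let $H_\Gamma$ be the sum of its blocks. The class is \emph{thin} if no nonzero
element of $R$ annihilates $V/H_\Gamma$. Over a field this just means that
$H_\Gamma\ne V$. Let $r$ be the number of $t$-spaces in a $k$-space of $V$.

\begin{lemma}
\label{lem:labels}
Suppose that all classes are thin. Let $Q\ge r$ be a power of $q$ such that no
class has more than $Q$ blocks, and let $W=\F_Q^{\,r}$. For each class $\Gamma$
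at each $T$, the lifts of $T$ to $R[W]$ can be given $\Gamma$-labels in $\F_Q$
so that the following holds.

Let $B\in\cA$, and choose an arbitrary $c_T\in\F_Q$ for every $t$-space
$T\subset B$. Then there is a set of $|R\otimes W|^{t(n-k)}/Q$ lifts of $B$
which, for each $T\subset B$, covers a lift of $T$ once if its $\Gamma$-label is
$c_T$, and does not cover it otherwise. Here $\Gamma$ is the class of $B$ at $T$.
\end{lemma}
\begin{proof}
All the spaces below are vector spaces over $\F_Q$. For a class $\Gamma$ at $T$
let $X_\Gamma=\Hom_R(T,V/H_\Gamma)\otimes W$. We will choose a linear form
$\pi_\Gamma$ on $X_\Gamma$ and give $(T,g)$ the label
$\pi_\Gamma(g\bmod H_\Gamma)$. For $B\in\Gamma$ let
$$
Y_B=\Hom_R(B,V/B)\otimes W,\qquad Z_{T,B}=\Hom_R(T,V/B)\otimes W .
$$
The restriction $Y_B\to Z_{T,B}$ is onto; call its kernel $K_{T,B}$. Define a
linear form on $Y_B$ by $\phi_{T,B}(f)=\pi_\Gamma(f|_T\bmod H_\Gamma)$. It
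factors through $Z_{T,B}$.

Let $S\ne T$ be another $t$-space of $B$. As $B/S$ is free and
$T\not\subset S$, there are an $R$-linear map $\xi:B\to R$ which vanishes on $S$
and a vector $x\in T$ with $\xi(x)\ne0$. As $\Gamma$ is thin,
$\xi(x)v\notin H_\Gamma$ for some $v\in V$. The map $b\mapsto\xi(b)v$ shows that
$\Hom_R(B/S,V/B)\to\Hom_R(T,V/H_\Gamma)$ is not zero. After tensoring with $W$
we see that $K_{S,B}\to X_\Gamma$ has rank at least $r$.

We now choose the forms $\pi_\Gamma$ one at a time so that, for every block $B$
and every $t$-space $S\subset B$,
\begin{equation}
\label{eq:indep}
\text{the forms $\phi_{T,B}$, $T\ne S$, are linearly independent on $K_{S,B}$.}
\end{equation}
When $\pi_\Gamma$ is chosen, there are $|\Gamma|(r-1)<Q^2$ pairs $(B,S)$ to
consider. For each of them the restriction of $\phi_{T,B}$ to $K_{S,B}$ has to
avoid the span of at most $r-2$ earlier forms. By the rank estimate, the bad
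choices of $\pi_\Gamma$ form a subspace of codimension at least two. Fewer than
$Q^2$ such subspaces cannot cover all the choices, so~\eqref{eq:indep} can be
achieved.

Fix $B$, and let $z$ be the common dimension of the spaces $Z_{T,B}$. Since
$\phi_{S,B}$ vanishes on $K_{S,B}$, two applications of~\eqref{eq:indep} show
that all $r$ forms $\phi_{T,B}$ are linearly independent. Let $Y_0$ be their
common kernel. It has codimension $r$ in $Y_B$, while $K_{S,B}\cap Y_0$ has
codimension $r-1$ in $K_{S,B}$. Thus each $K_{S,B}\cap Y_0$ has codimension
$z-1$ in $Y_0$. These $r$ subspaces have a common complement $C$ in $Y_0$. It is
built one vector at a time, using the fact that a vector space over $\F_Q$ is
not a union of $r\le Q$ proper subspaces.

For every $T\subset B$, restriction to $T$ is injective on $C$. By dimensions,
it maps $C$ onto the hyperplane $\phi_{T,B}=0$ of $Z_{T,B}$. Choose $f\in Y_B$
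with $\phi_{T,B}(f)=c_T$ for all $T$. By~\eqref{eq:incidence}, the $Q^{z-1}$
lifts given by $f+C$ are as required.
\end{proof}

Now give each block a positive integer \emph{weight}. The weight of a class is
the sum of the weights of its blocks. For a multiset $\cM$ of positive integers,
$\sigma\cM$ denotes the union of $\sigma$ copies of $\cM$.

\begin{lemma}
\label{lem:tokens}
In the setting of Lemma~\ref{lem:labels}, let $\cM$ be a multiset of positive
integers with sum $Q$. Suppose that for each weight $\sigma$ of a class,
$\sigma\cM$ is partitioned into $Q$ parts, each with sum $\sigma$. Then each
block of weight $y$ can be replaced by weighted lifts to $R[W]$, of total weight
$y\,|R\otimes W|^{t(n-k)}$, with the following property. The new blocks through
any lift of $T$ fall into classes, one for each class at $T$. If the old class
has weight $\sigma$, then the weights in the new class form one of the parts of
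$\sigma\cM$.
\end{lemma}
\begin{proof}
Give a block of weight $y$ one token for each member of $y\cM$. The tokens of a
class of weight $\sigma$ form a copy of $\sigma\cM$. Partition them into the $Q$
parts, and number the parts by the elements of $\F_Q$. In this way each token of
a block $B$ receives a number $c_T$ for every $T\subset B$. Replace the token by
the corresponding set of lifts from Lemma~\ref{lem:labels}, each weighted by the
value of the token. Among the tokens of a class $\Gamma$ at $T$, a given lift of
$T$ is covered once by those in the part numbered by its $\Gamma$-label, and is
not covered by the others.
\end{proof}

\section{Steiner Structures $\dS_R[t,k,n]$}
\label{sec:Steiner}

A \emph{design of index $\lambda$} is a weighted family of $k$-spaces in which
the blocks through each $t$-space have total weight $\lambda$. If all its
weights equal $\lambda$, it is a Steiner structure. We will start from a design
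over $\F_q=R_1$ and apply Lemma~\ref{lem:tokens} repeatedly. Every ring which is
an $\F_q$-algebra is a quotient of $R_N$ for all large $N$, so after each
application we can return to a ring $R_N$ by Lemma~\ref{lem:sheets}. The reason
for doing so is the next lemma.

\begin{lemma}
\label{lem:thin}
Over $R_N$, a class which contains at most four distinct $k$-spaces is thin.
\end{lemma}
\begin{proof}
The module $H_\Gamma$ has $a\le t+4(k-t)<n$ generators. Suppose that
$\rho V\subseteq H_\Gamma$ with $\rho\ne0$. Then $\rho I_n=AC$ for an
$n\times a$ matrix $A$ and an $a\times n$ matrix $C$. Lift all entries to
$\F_q[x_1,\ldots,x_N]$. Now $AC-\rho I_n$ has only terms of degree at least $N$,
while the lowest homogeneous part $\rho_0$ of $\rho$ has degree less than $N$.
Hence the lowest homogeneous part of $\det(AC)$ is $\rho_0^n\ne0$. This is
impossible, since $a<n$.
\end{proof}

The initial design is supplied by the following lemma. Designs over $\F_q$ with
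repeated blocks and large index are due to Ray-Chaudhuri and
Singhi~\cite{RaSi}. We include a proof of the form we need, modeled on the
induction of Wilson~\cite{Wil73} for sets. Let $D=\gs{n-t}{k-t}$.

\begin{lemma}
\label{lem:design}
There is a design over $\F_q$ whose index $\lambda$ is a power of $q$ and in
which each $k$-dimensional subspace has total weight at most $\lambda/(D-1)$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Z[1/q]$ and fix a full flag $0=V_0\subset\cdots\subset V_n=\F_q^n$.
The \emph{type} of a subspace $X$ is the set of $j$ with
$X\cap V_j\ne X\cap V_{j-1}$. The subspaces of one type form an orbit of the
stabilizer of the flag, and their number is a power of $q$. All functions in
this proof depend only on the type. For rational functions $y$ on
$k$-dimensional subspaces and $b$ on $t$-dimensional subspaces, put
$$
\partial y(T)=\sum_{B\supseteq T}y(B),\qquad
b_i(I)=\gs{k-i}{t-i}^{-1}\sum_{T\supseteq I}b(T)\quad(\dim I=i\le t).
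$$
Note that $(\partial y)_i(I)=\sum_{B\supseteq I}y(B)$. We claim, for all
$0\le t\le k$ and $n\ge k+t$, that if $b_0,\ldots,b_t$ take values in $\Lambda$,
then $b=\partial y$ for some $y$ with values in $\Lambda$. For $t=0$ take $y$
supported on $V_k$. For $t\ge1$ we use induction on $n$.

Suppose that $n=k+t$. Let
$\Phi b(T)=\sum_{I\subseteq T}(-1)^iq^{\binom i2}b_i(I)$, where $i=\dim I$. By
M\"obius inversion, $\Phi\partial y(T)$ is the sum of $y(B)$ over all $B$ with
$B\cap T=0$. Let $J$ be the complement of the type of $T$. Every $B$ of type $J$
meets $T$ trivially. If $B\cap T=0$, then
$\dim(B\cap V_j)\le|J\cap\{1,\ldots,j\}|$ for all $j$. Hence the square matrix
of $\Phi\partial$, indexed by types, is triangular with powers of $q$ on the
diagonal, and it is invertible over $\Lambda$. In particular the square matrix
$\Phi$ is nonsingular. The solution of $\Phi\partial y=\Phi b$ therefore has
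values in $\Lambda$ and satisfies $\partial y=b$.

Suppose that $n>k+t$. Let $H=V_{n-1}$ and $v\notin H$. For a $(t-1)$-dimensional
subspace $S$ of $H$ put $b'(S)=b(S+\langle v\rangle)$. With the parameters
$(t-1,k-1,n-1)$ we have $b'_i(I)=b_{i+1}(I+\langle v\rangle)$, so
$b'=\partial y'$ by induction. Put $y''(B)=y'(B\cap H)$ if $B\not\subseteq H$,
and $y''(B)=0$ otherwise. Then $b-\partial y''$ is supported on subspaces of $H$
and satisfies the hypothesis of the claim in $H$. Induction completes the proof
of the claim.

By admissibility the claim applies to $b=1$. Let $\partial y_0=1$, with $q^ay_0$
integral. Write $q^j=cD+e$ with $0\le e<D$, and let $y=q^a(c+ey_0)$. Then $y$ is
integral and $\partial y=\lambda=q^{a+j}$. As $j\to\infty$ we have
$y/\lambda\to1/D$, so a large $j$ gives the required weights.
\end{proof}

In Lemma~\ref{lem:tokens} one multiset $\cM$ has to serve classes of several
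weights, and these weights are usually not powers of $q$. The next lemma shows
that parts with three members are enough.

\begin{lemma}
\label{lem:numbers}
Let $\Delta\ge1$ and $u\ge8\Delta^3$ be integers. For every sufficiently large
$Q$ there is a multiset $\cM$ of positive integers with sum $Q$ and the
following property. For $u<\sigma\le u+\Delta$, the multiset $\sigma\cM$ can be
partitioned into parts with sum $\sigma$, each having at most three members, of
which at most two exceed $\Delta$.
\end{lemma}
\begin{proof}
Let $K=1+\Delta+u(u+1)/2$, let $\beta$ be the largest even integer with
$\beta K\le Q$, and let $\alpha=Q-\beta(K-1)$. For large $Q$ we have
$\beta\le\alpha\le2\beta$. Let $\cM$ consist of $\beta$ copies of each of
$1,\ldots,u$, together with $\beta$ extra copies of $\Delta$ and $\alpha$ extra
copies of $1$. Its sum is $Q$.

Let $\sigma=u+d$. In $\sigma\cM$, arrange the copies of $d,\ldots,u$ which are
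not extra into pairs, with $\sigma\beta/2$ ordered pairs $(x,\sigma-x)$ for each
$d\le x\le u$. The remaining members are at most $\Delta$. Their sum is
$\sigma L$, where
$$
L=\beta\binom d2+\beta\Delta+\alpha\le4\beta\Delta^2\le\sigma\beta/2 .
$$
We pack them into $L$ bins of capacity $\sigma$. First put two extra copies of
$\Delta$ in each bin. Next place all the other members except the extra copies
of $1$. This is possible because the total free capacity stays at least
$\sigma\alpha\ge L\Delta$, so some bin always has room for $\Delta$. Finally
fill the bins with the extra copies of $1$.

List the members of a bin as $a_1,\ldots,a_m$ with $a_1=a_m=\Delta$, and let
$s_i=a_1+\cdots+a_i$, with $s_0=0$. For $0<i<m$ we have $d\le s_i\le u$. Take
one pair $(s_i,\sigma-s_i)$ for each such $i$. There are enough pairs for all
the bins, since $L\le\sigma\beta/2$. Regroup the bin and its $m-1$ pairs into
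the parts
$$
\{s_{i-1},\,a_i,\,\sigma-s_i\},\qquad1\le i\le m,
$$
omitting the two zeros. These parts and the unused pairs form the partition.
\end{proof}

A Steiner structure $\dS$ \emph{lies over} a design on $\F_q^n$ if the number of
blocks of $\dS$ with reduction $\bar B$ is proportional to the total weight of
$\bar B$ in the design.

\begin{theorem}
\label{thm:main}
Let the parameters be admissible, and let a design over $\F_q$ be given whose
index is a power of $q$. For all large $N$ there is a Steiner structure
$\dS_{R_N}[t,k,n]$ which lies over it.
\end{theorem}
\begin{proof}
We work with designs over rings $R_N$ in which each block is either
\emph{active} or \emph{frozen}. Only the active blocks are divided into classes.

\smallskip
\emph{Rounds.} Suppose that each class contains at most four distinct
$k$-spaces. Suppose also that all class weights are within a positive integer
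$E$ of one number $x\ge(7E)^3$. These weights lie in $\{u+1,\ldots,u+3E\}$, where
$u=\lceil x-E\rceil-1\ge8(3E)^3$. Take $\cM$ from Lemma~\ref{lem:numbers}, with
$\Delta=3E$ and $Q$ a large power of $q$. The classes are thin by
Lemma~\ref{lem:thin}, so we can apply Lemma~\ref{lem:tokens} to the active
blocks. Replace each frozen block by a sheet over it, consisting of frozen
blocks of the same weight. Then pass from $R_N[W]$ to some $R_{N'}$ by replacing
every block with a sheet, again keeping its weight and status.

We call this a \emph{round with tolerance $E$}. It preserves the index, the
number of classes at each $t$-space, and the weights of the classes. After it,
each class has at most three blocks, and at most two of them have weight greater
than $3E$.

\smallskip
\emph{The start.} Let the given design have index $\lambda_0$. By repeating
blocks we may assume that all weights are $1$. Choose $h$ with
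$2^h\ge\lambda_0$. Repeat each block $q^j$ times, where $j$ is so large that the
new index $\lambda=\lambda_0q^j$ satisfies $\lambda/2^h\ge(7\cdot20^h)^3$. For
$0\le i\le h$ we construct a design of index $\lambda$ with the following
property.

\begin{itemize}
\item[$(P_i)$] There are $2^{h-i}$ classes at each $t$-space. Each contains at
most four distinct $k$-spaces and has weight within $20^i$ of $\lambda/2^{h-i}$.
\end{itemize}

Initially all blocks are active. List the $\lambda$ blocks through a $t$-space
so that the $q^j$ copies of each block are consecutive. Cut the list into $2^h$
intervals whose lengths differ by at most one. Each interval has length at most
$q^j$, so it contains at most two distinct $k$-spaces. This gives $(P_0)$.

\smallskip
\emph{Merging the classes.} Assume $(P_i)$ with $i<h$, and perform a round with
tolerance $E=20^i$. Then freeze all active blocks of weight at most $3E$. Each
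class keeps at most two blocks and loses weight at most $9E$. At each $t$-space,
unite the classes in pairs. A new class has at most four blocks, and its weight
is within $2(E+9E)=20^{i+1}$ of $\lambda/2^{h-i-1}$. This is $(P_{i+1})$.

\smallskip
\emph{Absorbing the frozen blocks.} Under $(P_h)$ there is a single class at
each $t$-space, and its weight lies between $\lambda-20^h$ and $\lambda$. From
now on we freeze nothing, and every round has tolerance $20^h$. After one round,
each $t$-space lies in at most three active blocks. Let $B_1,\ldots,B_M$ be the
frozen blocks at this moment.

For $l=1,\ldots,M$ in turn, activate all the blocks which descend from $B_l$ and
perform a round. These blocks form a sheet over $B_l$, so a $t$-space lies in at
most one of them. Thus each class has at most four blocks before the round, and
at most three after it. Activation does not decrease the weight of a class, and
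this weight cannot exceed $\lambda$. Hence every one of these rounds is allowed.

\smallskip
\emph{The last step.} No frozen blocks remain. At each $t$-space there is one
thin class, of weight $\lambda$. Apply Lemma~\ref{lem:tokens}, where $\cM$
consists of $Q/\lambda$ copies of $\lambda$ and all parts are singletons. Each
$t$-space now lies in exactly one block. By Lemma~\ref{lem:sheets} we may pass
to $R_N$ for any large $N$.

Whenever we lifted along a surjection with kernel $I$, a block of weight $y$ was
replaced by blocks of total weight $y|I|^{t(n-k)}$. Therefore the Steiner
structure lies over the given design.
\end{proof}

Lemma~\ref{lem:necessary}, Lemma~\ref{lem:design}, and Theorem~\ref{thm:main}
give the existence theorem.

\begin{cor}
\label{cor:iff}
Let $q$ be a prime power and let $2\le t<k<n$. An $\dS_R[t,k,n]$ exists over
some ring with residue field $\F_q$ if and only if the parameters are
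admissible. In that case it exists over $R_N$ for all large $N$.
\end{cor}

\section{Steiner Structure $\dS_R[2,3,7]$}
\label{sec:Fano}

For the Fano plane a single application of Lemma~\ref{lem:tokens} is enough,
because there is a design in which the blocks through each $t$-space lie in a
hyperplane. The design is defined by a determinant condition. Such a condition
was used for $q$-analogs of group divisible designs in~\cite{BKKNW}, and it
resembles the special Lagrangian condition over the reals~\cite{HaLa}.

\begin{lemma}
\label{lem:det}
For $(t,k,n)=(3,4,8)$ and for $(t,k,n)=(2,3,7)$ there is a design of index $q^3$
over $\F_q$ in which the blocks through each $t$-dimensional subspace lie in a
hyperplane.
\end{lemma}
\begin{proof}
Let $L=\F_{q^2}$ and identify $\F_q^8$ with $L^4$. We take two kinds of blocks.
The first kind are the two-dimensional $L$-subspaces, with weight $q^3$. The
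second kind are the $\F_q$-spans of the $L$-bases of determinant $1$, with
weight $1$.

Let $T$ be an $\F_q$-subspace with basis $x,y,z$. Its $L$-span has dimension two
or three. If the dimension is two, this span is the only block through $T$,
since $\F_q$-independent vectors in a block of the second kind are
$L$-independent. If the dimension is three, the blocks through $T$ are the
spaces $T+\F_qv$ with $\det(x,y,z,v)=1$. There are $q^6$ such vectors $v$, and
each of these blocks contains $q^3$ of them. Hence $T$ lies in $q^3$ blocks, all
within the hyperplane $\{v:\det(x,y,z,v)\in\F_q\}$.

For the second design, take the blocks through a fixed one-dimensional subspace
$P$ and reduce them modulo $P$.
\end{proof}

The minimal number of generators of $\fm$ is $e(R)=\dim_{\F_q}\fm/\fm^2$.

\begin{theorem}
\label{thm:Fano}
An $\dS_R[2,3,7]$ exists over every ring with $e(R)>3(q^2+q+1)$. An
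$\dS_R[3,4,8]$ exists over every ring with $e(R)>4(q^3+q^2+q+1)$. If $R$ has
prime characteristic, equality is also allowed in both bounds.
\end{theorem}
\begin{proof}
In the designs of Lemma~\ref{lem:det}, let all the blocks through a $t$-space
form one class. It is thin and has at most $q^3$ blocks. For $(2,3,7)$ we have
$r=q^2+q+1$ and take $Q=q^3$. For $(3,4,8)$ we have $r=q^3+q^2+q+1$ and take
$Q=q^4$. Apply Lemma~\ref{lem:tokens}, where $\cM$ consists of $Q/q^3$ copies of
$q^3$ and all parts are singletons. We obtain a Steiner structure over
$\F_q[W]$, where $W$ has dimension $3r$, respectively $4r$, over $\F_q$.

Let $p$ be the characteristic of $\F_q$. The ring $R/(pR+\fm^2)$ has
characteristic $p$, so it contains a copy of its residue field. It is therefore
isomorphic to $\F_q[W']$, where $\dim W'\ge e(R)-1$, and $\dim W'=e(R)$ if
$pR=0$. Thus $\F_q[W]$ is a quotient of $R$, and Corollary~\ref{cor:up} applies.
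\end{proof}

For example, an $\dS_R[2,3,7]$ exists over
$R=\F_2[x_1,\ldots,x_{21}]/(x_1,\ldots,x_{21})^2$.

\begin{cor}
Fix $q$. Among the isomorphism classes of rings of order $q^\ell$ with residue
field $\F_q$, the proportion which admit both $\dS_R[2,3,7]$ and $\dS_R[3,4,8]$
tends to $1$ as $\ell\to\infty$.
\end{cor}
\begin{proof}
We use a standard count (cf.~\cite{Poo}). A ring with $e(R)\le w$ is generated
by $w+1$ elements. It is determined by its additive group, its identity, and the
$w+1$ endomorphisms of multiplication by the generators. For fixed $w$ there are
thus $2^{O(\ell^2)}$ such rings. On the other hand, take $\F_q$-spaces $A$ and
$A'$ of nearly equal dimensions with sum $\ell-1$. Each of the
$2^{\Omega(\ell^3)}$ symmetric bilinear maps $A\times A\to A'$ defines a ring
$\F_q\oplus A\oplus A'$ with $\fm A'=0$. Each isomorphism class arises in this
way at most $2^{O(\ell^2)}$ times.
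\end{proof}

\section{Are there Steiner Structures over Smaller Rings?}
\label{sec:more}

By Corollary~\ref{cor:up}, a Steiner structure over $\F_q$ gives one over every
ring with that residue field. The field is therefore the hardest case, and we do
not settle it. Theorem~\ref{thm:Fano} does restrict the possible arguments. A
proof that $\dS_q[2,3,7]$ does not exist must use some property of $\F_q$ which
fails for almost all rings with residue field $\F_q$.

Lemma~\ref{lem:labels} needs a large space $W$. Hence our method says nothing
about chain rings such as $\Z_4$, for which $e(R)=1$. The value of $N$ in
Theorem~\ref{thm:main} is computable, but it is enormous, since each round
enlarges the ring in terms of the number of $t$-spaces in a block over the
previous ring. We do not know whether a lower bound on $e(R)$ alone, as in
Theorem~\ref{thm:Fano}, is sufficient for all admissible parameters.

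\section{Other Related Designs}
\label{sec:related}

A \emph{large set} is a partition of $\cG_R(n,k)$ into Steiner structures
$\dS_R[t,k,n]$. Since Theorem~\ref{thm:main} allows us to prescribe the design
under a Steiner structure, it also yields large sets.

\begin{theorem}
\label{thm:large}
For all admissible parameters, a large set of Steiner structures
$\dS_{R_N}[t,k,n]$ exists for all large $N$.
\end{theorem}
\begin{proof}
Let $y$ be the weight function of the design in Lemma~\ref{lem:design}, with
index $\lambda$. Then $y'=\lambda-(D-1)y$ is nonnegative, and it defines a design
of index $D\lambda-(D-1)\lambda=\lambda$. By Theorem~\ref{thm:main} there are
Steiner structures $\dS$ and $\dS'$, over the same ring $R=R_{N_0}$, which lie
over $y$ and $y'$. They have equally many blocks, so the two constants of
proportionality are equal.

Let $G$ be the kernel of ${\rm GL}_n(R)\to{\rm GL}_n(\F_q)$. Its order is a
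power of $q$, and it is transitive on the $k$-spaces with a given reduction. For
each $\gamma\in G$ take $D-1$ copies of $\gamma\dS$ and one copy of
$\gamma\dS'$. Since $(D-1)y+y'$ is constant, every $k$-space occurs in the same
number $\mu$ of these $D|G|$ structures. Counting their blocks through one
$t$-space gives
$$
D|G|=\mu D\,|\fm|^{(k-t)(n-k)},
$$
so $\mu$ is a power of $q$.

By Lemma~\ref{lem:sheets}, the lifts of each $k$-space to $R_N$ can be
partitioned into $\nu$ sheets, where $\nu$ is a power of $q$ which tends to
infinity with $N$. For large $N$ it is divisible by $\mu$. Repeat each structure
of our family $\nu/\mu$ times, so that every $k$-space occurs $\nu$ times.
Replace its $\nu$ occurrences by its $\nu$ sheets. Each member of the family
becomes a Steiner structure over $R_N$, and each $k$-space of $R_N^n$ is used
exactly once.
\end{proof}

\section{Conclusion and Future Work}
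\label{sec:conclude}

Over suitable finite local rings, the divisibility conditions are necessary and
sufficient for Steiner structures and for large sets of them, for all $q$ and
all $2\le t<k<n$. The Fano plane and its extension $\dS_R[3,4,8]$ exist over
almost all such rings. The main problem left open is to find the smallest rings
with these properties. Natural next targets are $\dS_{\Z_4}[2,3,7]$, and a bound
in Theorem~\ref{thm:Fano} which does not depend on $q$. It would also be
interesting to construct these structures so that they admit the cyclic shift
and the Frobenius map, as the structure of Etzion and Vardy does.

\end{document}
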